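\documentclass[journal,onecolumn,10pt]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm,algorithmic}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cor}{Corollary}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\vn}{\circledast}
\newcommand{\cn}{\boxplus}

\begin{document}

\title{The Optimal Quantization Loss\\ in the Construction of Polar Codes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Polar codes for a binary memoryless symmetric (BMS) channel are usually constructed by replacing each polarized channel with a pessimistic approximation that has $k$ mass points. If the approximation is a degraded channel, the worst-case loss of rate is at least of order $k^{-2}$. We give a procedure, based on Gaussian quadrature and the less noisy order, that loses at most $k^{\cO(1)}e^{-2\pi\sqrt k}$ for every channel and every block-length. We also prove that every procedure that is admissible in the sense of Pedarsani, Hassani, Tal and Telatar loses at least $e^{-(2\pi+o(1))\sqrt k}$ on some channel. The optimal loss is therefore $e^{-(2\pi+o(1))\sqrt k}$. The same method computes the capacity and Bhattacharyya parameter of any one of the $N$ polarized channels to within $\gamma$, in time polynomial in $\log N$ and $\log(1/\gamma)$.
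\end{abstract}

\section{Introduction}
\subsection{Polar Codes}
A BMS channel is a mixture of binary symmetric channels (BSCs) in which the receiver learns the component. We identify it with a probability measure on the crossover probability $x\in[0,\frac12]$, and we also use the coordinates
\[
D=1-2x,\qquad r=1-D^2,\qquad u=\ln\frac{1-x}{x}\in[0,\infty].
\]
The capacity is $I(P)=1-\E_P\,h(x)$, where $h$ is the binary entropy function. The Bhattacharyya parameter is $Z(P)=\E_P\sqrt r$. We write $B_u$ for the BSC with coordinate $u$, so $B_0$ is useless and $B_\infty$ is perfect.

Let $\cn$ and $\vn$ be the check-node and variable-node convolutions \cite{RU}. They are bilinear, commutative and associative. The first multiplies the $D$-coordinates. If $B_u$ and $B_v$ have crossover probabilities $x$ and $y$, then $B_u\vn B_v$ has mass $x(1-y)+y(1-x)\le e^{-u}+e^{-v}$ at $|u-v|$, and the rest of its mass at $u+v$. The chain rule gives
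\begin{equation}\label{chain}
I(P\cn T)+I(P\vn T)=I(P)+I(T).
\end{equation}

Ar{\i}kan's transforms \cite{Ari} are $P^-=P\cn P$ and $P^+=P\vn P$. Applying them to $W$ along a word $s\in\{-,+\}^n$ gives a channel $W^s$. These are the $N=2^n$ channels at level $n$ of a binary tree. As $n\to\infty$, all but a vanishing fraction of them have capacity near $0$ or $1$, and a polar code sends information over the nearly perfect ones. We will use the following known relations \cite{Ari,KU}, where $Z=Z(P)$:
\begin{equation}\label{Zfacts}
1-Z\le I(P)\le\sqrt{1-Z^2},\qquad Z(P^+)=Z^2,\qquad Z\sqrt{2-Z^2}\le Z(P^-)\le 2Z-Z^2 .
\end{equation}
If $P$ is a binary erasure channel (BEC), then so are $P^\pm$, and $I(P)=1-Z$ and $Z(P^-)=2Z-Z^2$.

\subsection{Problem Formulation}
The channels $W^s$ have too many mass points to be computed exactly, so Tal and Vardy \cite{TV} quantize after every transform. Pedarsani, Hassani, Tal and Telatar \cite{PHTT} formulated the resulting optimization problem. A \emph{quantization procedure} is a map $Q_k$ from BMS channels to BMS channels with at most $k$ mass points, hence at most $2k$ outputs. It produces the tree
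\[
\tilde W^{\emptyset}=Q_k(W),\qquad \tilde W^{s\pm}=Q_k\big((\tilde W^s)^\pm\big).
\]
The procedure is \emph{admissible} if
\begin{equation}\label{adm}
I(\tilde W^s)\le I(W^s)
\end{equation}
for every $W$ and every word $s$, including the empty word. Its average error at level $n$ and its limiting rate are
\[
\Delta_n(Q_k,W)=\frac1N\sum_{|s|=n}\big(I(W^s)-I(\tilde W^s)\big),\qquad
\rho(Q_k,W)=\limsup_{n\to\infty}\frac{|\{s\in\{-,+\}^n: I(\tilde W^s)>\frac12\}|}{N}.
\]
The problem is to make $\Delta_n$ and $I(W)-\rho$ as small as possible for a given $k$. The following is known.
\begin{itemize}
\item Theorem 1 of \cite{PHTT} shows that greedy merging has $\Delta_n=\cO(n/k)$, so that the error vanishes for $k=n^2$. Their Lemma 2 improves the loss per step to $\cO(k^{-3/2}\log k)$. Their Theorem 2 shows that $\rho\to I(W)$ as $k\to\infty$ if good channels are replaced by BECs, without giving a rate.
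\item Kartowsky and Tal \cite{KT} proved that greedy merging loses $\cO(k^{-2})$ per step, so $\Delta_n=\cO(n/k^2)$. By a result of Tal \cite{Tal}, any procedure that \emph{degrades} the channel loses $\Omega(k^{-2})$ in the worst case, already at the root. This includes the optimal degrading algorithms of \cite{KY,JCTX}.
\item Degrading gives codes with polynomially small gap to capacity in time polynomial in $N$ \cite{GX}. Partial orders reduce the number of channels that must be evaluated \cite{MHU}. Quantized decoders, whose quantization is also a degradation, are studied in \cite{HU,IT}.
\end{itemize}

Condition \eqref{adm} does not require degradation, and without it the power law can be beaten. Our main result is
\begin{equation}\label{main}
\inf_{Q_k\text{ admissible}}\ \sup_W\ \big(I(W)-\rho(Q_k,W)\big)=e^{-(2\pi+o(1))\sqrt k}.
\end{equation}
The same formula holds with $\Delta_n$ in place of $I(W)-\rho$, uniformly in $n\ge\sqrt k$. Thus the number of mass points needed for a loss of $\gamma$ is $(1+o(1))\ln^2(1/\gamma)/(4\pi^2)$, whereas degrading needs $\Omega(\gamma^{-1/2})$. Section \ref{sec:alg} describes the procedure. Section \ref{sec:loss} bounds its error, and Section \ref{sec:lim} proves \eqref{main}. Throughout, $k$ is sufficiently large and implied constants are absolute.

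\section{Algorithms for Quantization}\label{sec:alg}
\subsection{Preliminaries}
For $0\le\theta<1$ put $z=\sqrt{1-\theta^2}$ and
\[
M_P(\theta)=\E_P\,\frac{1-D^2}{1-\theta^2D^2}=\E_P\,\frac{r}{r+z^2(1-r)}\in[0,1].
\]
Write $P'\preceq P$ if $M_{P'}\ge M_P$ on $[0,1)$. This is the $\chi^2$ criterion for the less noisy order \cite{MP}, written for BMS channels. Sutter and Renes \cite{SR} showed that polar codes respect this order. It was used to bound density evolution in \cite{RP,GRP}, through comparisons that match $\E D^2$. We prove the properties that we need.

\begin{lem}\label{lem:order}
For every BMS channel $P$,
\begin{equation}\label{rep}
1-I(P)=\frac1{\ln2}\int_0^1\frac{M_P(\theta)}{1+\theta}\,d\theta,\qquad
Z(P)=\frac2\pi\int_0^1\frac{M_P(\theta)}{\sqrt{1-\theta^2}}\,d\theta .
\end{equation}
If $P'\preceq P$, then $P'^{\pm}\preceq P^\pm$, $I(P')\le I(P)$, and $0\le Z(P')-Z(P)\le2\sqrt{I(P)-I(P')}$.
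\end{lem}
\begin{proof}
Let $B$ be the BSC whose $D$-coordinate is $\theta$. Direct calculation gives
\begin{equation}\label{second}
(\ln 2)\,\frac{d^2}{d\theta^2}I(P\cn B)=F_P(\theta):=\E_P\frac{D^2}{1-\theta^2D^2}=\frac{1-M_P(\theta)}{1-\theta^2}.
\end{equation}
Since $I(P\cn B)$ and its derivative vanish at $\theta=0$, Taylor's formula gives the first identity in \eqref{rep}. The second follows from $\frac2\pi\int_0^1(1-\theta^2D^2)^{-1}(1-\theta^2)^{-1/2}d\theta=(1-D^2)^{-1/2}$.

Next, $\E_{P\vn B}\,r=(1-\theta^2)M_P(\theta)$. So $P'\preceq P$ if and only if $\E_{P'\vn T}\,r\ge\E_{P\vn T}\,r$ for all channels $T$. By associativity, the map $P\mapsto P\vn T$ preserves the order. So does $P\mapsto P\cn T$, because $F_{P\cn T}(\theta)=\E_T[D^2F_P(\theta D)]$. Replacing one factor at a time gives $P'^\pm\preceq P^\pm$.

The monotonicity of $I$ and $Z$ follows from \eqref{rep}. In the integral for $Z(P')-Z(P)$, the range $z\le z_0$ contributes at most $\frac2\pi\arcsin z_0\le z_0$. The rest contributes at most $\frac{4\ln2}{\pi z_0}(I(P)-I(P'))$. Optimizing over $z_0$ gives the last bound.
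\end{proof}

\subsection{Quadrature Algorithm}
Recall the $k$-point Gauss rule of a positive measure on $[0,1]$ with more than $k$ support points \cite{Gau}. It has nodes in $(0,1)$ and positive weights, and it is exact for polynomials of degree at most $2k-1$. It underestimates the integral of any function whose $2k$-th derivative is positive.

Let $m=k-2-\lceil7\sqrt k\,\rceil$ and $\Lambda=\pi\sqrt m-\ln m$. Let $z_1,\dots,z_{k-1}$ be the numbers
\begin{equation}\label{nodes}
e^{\pi\sqrt j-\Lambda}\quad(1\le j\le m),\qquad e^{-j}\quad(0\le j\le\lceil7\sqrt k\,\rceil),
\end{equation}
and define
\[
\omega(r)=\prod_{j=1}^{k-1}\big(r+z_j^2(1-r)\big)^2,\qquad \Phi(z)=\prod_{j=1}^{k-1}\frac{z-z_j}{z+z_j}.
\]

\begin{algorithm}[h]
\caption{Quadrature Algorithm}\label{alg:quad}
\begin{algorithmic}[1]
\STATE If $P$ is supported on at most $k$ points, return $\hat P=P$.
\STATE Compute the nodes $r_i$ and weights $\lambda_i$ of the $k$-point Gauss rule of $dP(r)/\omega(r)$.
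\STATE Return the channel $\hat P$ that has mass $\lambda_i\omega(r_i)$ at $r_i$.
\end{algorithmic}
\end{algorithm}

The masses sum to one because $\deg\omega\le 2k-2$. Reweighted Gauss rules are classical \cite{Gau}, and error bounds in terms of Blaschke products such as $\Phi$ are known for the associated rational interpolants \cite{BBL}. The first family in \eqref{nodes} follows the clustering used by Newman \cite{New} and Ganelius \cite{Gan} in the rational approximation of $|x|$ and $x^\alpha$.

\subsection{Quadrature with an Erasure Switch}
To keep errors from accumulating as $n\to\infty$, we use the idea of \cite{PHTT} of switching to a BEC. Let $\eta=e^{-2\pi\sqrt k}$, and call $P$ \emph{active} if $I(P)-(1-Z(P))>\eta$.

\begin{algorithm}[h]
\caption{The Procedure $Q_k^*$}\label{alg:main}
\begin{algorithmic}[1]
\STATE If $P$ is active, return the output $\hat P$ of Algorithm \ref{alg:quad}.
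\STATE Otherwise return the BEC with erasure probability $Z(P)$.
\end{algorithmic}
\end{algorithm}

A BEC has two mass points, is not active, and is left unchanged by $Q_k^*$.

\section{Bounds on the Approximation Loss}\label{sec:loss}
We bound the loss of one call to Algorithm \ref{alg:quad}, and then sum over the tree.

\begin{lem}\label{lem:point}
For $0\le\theta<1$ we have $0\le M_{\hat P}(\theta)-M_P(\theta)\le4\,\Phi(z)^2M_{\hat P}(\theta)$. In particular, $\hat P\preceq P$.
\end{lem}
\begin{proof}
We may assume that $P$ has more than $k$ support points and, by continuity, that $z<1$. Let $f_z(r)=r/(r+z^2(1-r))$ and $a=z^2/(1-z^2)$. Then $f_z\omega$ is a polynomial of degree at most $2k-2$ minus
\[
\frac{a\,\omega(-a)}{1-z^2}\cdot\frac1{r+a}.
\]
Here $\omega(-a)\ge0$, and the Gauss rule underestimates the integral of $1/(r+a)$. Hence $M_{\hat P}\ge M_P$.

Now let $z$ range over the half-plane $\operatorname{Re}z>0$. For $r>0$, the number $zf_z(r)=(1/z+z(1-r)/r)^{-1}$ has positive real part. So do $z\E_Pf_z$ and $z\E_{\hat P}f_z$. Thus $R(z)=\E_{\hat P}f_z/\E_Pf_z$ has an analytic logarithm with imaginary part in $(-\pi,\pi)$, and $\tanh(\frac14\ln R)$ has modulus less than one.

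The $i$-th derivative of $f_z$ with respect to $z^2$ is a multiple of $r(1-r)^i/(r+z^2(1-r))^{i+1}$. Take $z=z_j$, and let $i$ be less than twice the multiplicity of $z_j$ in \eqref{nodes}. The product of this derivative with $\omega$ is then a polynomial of degree at most $2k-2$, for which the rule is exact. So $\ln R$ vanishes at every zero of $\Phi^2$, to at least the same order. The Schwarz lemma gives $|\tanh(\frac14\ln R)|\le|\Phi|^2$. For $0<z<1$ this implies
\[
\frac1R\ge\Big(\frac{1-\Phi^2}{1+\Phi^2}\Big)^2\ge1-4\Phi^2.\qedhere
\]
\end{proof}

\begin{lem}\label{lem:step}
For every $P$,
\[
I(P)-I(\hat P)\le k^{\cO(1)}e^{-2\pi\sqrt k},\qquad Z(\hat P)\le\tfrac{64}{63}\big(Z(P)+e^{-7\sqrt k}\big).
\]
\end{lem}
\begin{proof}
Let $\kappa(v)=\ln\coth(|v|/2)$. Then $\int_{\mathbb R}\kappa=\pi^2/2$, $\kappa(v)\le\ln(1+2/|v|)$, and $\kappa(v)=\cO(e^{-|v|})$ for $|v|\ge1$. For $z=e^{w-\Lambda}$ with $0\le w\le\Lambda$,
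\[
-\ln|\Phi(z)|\ge\sum_{j=1}^m\kappa(w-\pi\sqrt j).
\]
As a function of real $j$, the summand increases up to $j_0=w^2/\pi^2$ and then decreases. So the sum is at least the integral over $[0,m]$ minus the integral over $[\lfloor j_0\rfloor,\lfloor j_0\rfloor+1]$. On the latter interval $|w-\pi\sqrt j|\ge|j-j_0|/\sqrt k$, so that integral is $\cO(\log k)$. The former integral is
\[
\frac2{\pi^2}\int_0^{\pi\sqrt m}v\,\kappa(w-v)\,dv\ \ge\ w-\frac2{\pi^2}\int_{\pi\sqrt m}^\infty v\,\kappa(w-v)\,dv\ \ge\ w-\cO(1).
\]
Since $\Lambda=\pi\sqrt k-\cO(\log k)$, we obtain $z|\Phi(z)|\le k^{\cO(1)}e^{-\pi\sqrt k}$. This also holds for $z<e^{-\Lambda}$, because $|\Phi|\le1$. By Lemma \ref{lem:point},
\[
M_{\hat P}(\theta)-M_P(\theta)\le\min\big\{1,\ k^{\cO(1)}e^{-2\pi\sqrt k}/(1-\theta^2)\big\}.
\]
Integrating as in \eqref{rep} proves the first bound.

If $e^{-7\sqrt k}\le z\le1$, then $z$ lies between two consecutive points of the second family in \eqref{nodes}. Hence $|\Phi(z)|\le\tanh\frac v2\tanh\frac{1-v}2\le\frac1{16}$ for some $v\in[0,1]$. Lemma \ref{lem:point} and \eqref{rep} now give $Z(\hat P)-Z(P)\le Z(\hat P)/64+e^{-7\sqrt k}$.
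\end{proof}

\begin{thm}\label{thm:upper}
The procedure $Q_k^*$ is admissible, and it also satisfies $Z(\tilde W^s)\ge Z(W^s)$ for all $W$ and $s$. For every BMS channel $W$ and every $n$,
\[
\Delta_n(Q_k^*,W)\le k^{\cO(1)}e^{-2\pi\sqrt k}.
\]
\end{thm}
\begin{proof}
Call a node active if the channel given to $Q_k^*$ there is active. All descendants of an inactive node are inactive. At active nodes, $\tilde W^s\preceq W^s$ by Lemmas \ref{lem:order} and \ref{lem:point}. At the first inactive node of a path, the switch keeps the value of $Z$, so $Z(\tilde W^s)\ge Z(W^s)$. By \eqref{Zfacts} this inequality passes to all descendants. At these nodes $I(\tilde W^s)=1-Z(\tilde W^s)\le1-Z(W^s)\le I(W^s)$. This proves the first two claims.

Follow a uniformly random path, and let $P_j$ be the channel given to $Q_k^*$ at level $j$. By \eqref{chain},
\begin{equation}\label{sum}
\Delta_n=\sum_{j=0}^n\E\big[I(P_j)-I(Q_k^*(P_j))\big].
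\end{equation}
The inactive nodes of a path contribute at most $\eta$ in total. By Lemma \ref{lem:step}, it suffices to show that the expected number of active nodes on the path is $\cO(\sqrt k)$.

We use the potential $Y=\sqrt{Z(1-Z)}$, as in \cite{GX}. Since
\[
1-Z\sqrt{2-Z^2}=\frac{(1-Z^2)^2}{1+Z\sqrt{2-Z^2}}\le(1-Z)(1-Z^2),
\]
the relations \eqref{Zfacts} give $Y(P^+)+Y(P^-)\le(\sqrt a+\sqrt{a'})\,Y(P)$, where $a=Z(1+Z)$ and $a'=(2-Z)(1-Z^2)$. We have $a+a'=2-Z^2(1-Z)$. For $Z\in[0.3,0.9]$ this is at most $1.937$, and for other $Z$ we have $\min\{a,a'\}\le0.39$. In both cases $\sqrt a+\sqrt{a'}\le1.97$.

If $P$ is active, then $Z(P)>\eta$ and $I(P)>\eta$, so $Y(P)\ge\eta^2$ by \eqref{Zfacts}. Since $7>2\pi$, Lemma \ref{lem:step} also gives $Z(P)\le Z(\hat P)\le1.02\,Z(P)$, and so $Y(\hat P)\le1.01\,Y(P)$. By induction, $\E[Y(P_j)\mathbf 1\{P_j\text{ active}\}]\le0.995^j$. Therefore $\Pr(P_j\text{ active})\le\min\{1,\eta^{-2}0.995^j\}$, and the sum over $j$ is $\cO(\sqrt k)$.
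\end{proof}

The errors are nonnegative, so each of them is at most $N\Delta_n$. With the choice $k=n^2$ of \cite{PHTT}, \emph{every} channel at level $n$ therefore has error at most $N^{-8}$ for large $n$, because $2\pi/\ln2>9$. The accuracy also survives finite-precision arithmetic.

\begin{cor}\label{cor:time}
Let $W$ be given by finitely many rational masses and crossover probabilities. For any $s\in\{-,+\}^n$ and $\gamma\in(0,\frac12)$, both $I(W^s)$ and $Z(W^s)$ can be computed deterministically to within $\gamma$. The number of bit operations is polynomial in $n$, $\log(1/\gamma)$ and the size of the description of $W$.
\end{cor}
\begin{proof}
Apply Algorithm \ref{alg:quad} at every node along $s$, with two changes. First, replace each $z_j$ by a rational number within relative distance $2^{-k}$. This changes $\Phi$ by $\cO(k2^{-k})$ on $(0,1]$. Second, after each call, round the crossover probabilities up (not beyond $\frac12$) and the masses down to multiples of $2^{-k}$, moving each by at most $2^{1-k}$. Put the missing mass at $x=\frac12$. Rounding can only increase $M$, and it costs $\cO(k2^{-k})$ in capacity.

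The resulting channel satisfies $\tilde W^s\preceq W^s$. As in \eqref{sum}, its capacity error is at most $2^n(n+1)k^{\cO(1)}e^{-2\pi\sqrt k}$. This is below $\gamma^2/16$ for a suitable $k=\cO((n+\log(1/\gamma))^2)$. By Lemma \ref{lem:order}, the error in $Z$ is then at most $\gamma/2$.

Each call receives a rational measure of polynomial size. Its $k$-th orthogonal polynomial is found by exact linear algebra on the moments. The Gauss nodes are its roots, and the weights are the values at these roots of a rational function with coefficients of polynomial size. Both can be approximated to polynomially many bits in polynomial time.
\end{proof}

In particular, for fixed $W$ and $A$, all $N$ Bhattacharyya parameters can be found to within $N^{-A}$ in time $N(\log N)^{\cO(1)}$. At any rate of transmission, choosing the smallest estimates gives a code whose error bound $\sum_s Z(W^s)$ is within $2N^{1-A}$ of the smallest possible.

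\section{Exchange of Limits}\label{sec:lim}
We now let $n\to\infty$ with $k$ fixed, and show that no admissible procedure improves the constant $2\pi$.

\begin{thm}\label{thm:limit}
\textup{(i)} For every BMS channel $W$, the upper limit defining $\rho(Q_k^*,W)$ is a limit, and
\[
I(W)-\rho(Q_k^*,W)\le k^{\cO(1)}e^{-2\pi\sqrt k}.
\]
\textup{(ii)} For every admissible $Q_k$ there is a BMS channel $W$ with finite output alphabet such that, for all $n\ge\sqrt k$,
\[
\min\big\{I(W)-\rho(Q_k,W),\ \Delta_n(Q_k,W)\big\}\ge\exp\big(-2\pi\sqrt k-\cO(k^{9/20}\log k)\big).
\]
\end{thm}

Part (ii) is a dimension count. Define
\[
\operatorname{dist}_\nu(W,W')=\max_{|s|\le\nu}|I(W^s)-I(W'^s)|.
\]
The next two lemmas say that, at the relevant scale, the set of all channels has more than $2k$ dimensions in this distance, while the channels with $k$ mass points have at most $2k$.

\begin{lem}\label{lem:pack}
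There are integers $\nu$ and $d$ and a number $L$, with
\[
k^{2/5}\le\nu=\cO(k^{2/5}\log k),\qquad d\ge2k+k^{19/20},\qquad L=2\pi\sqrt k+\cO(k^{9/20}),
\]
such that the following holds. For every integer $K\ge1$, with $\zeta=2^{-7\nu}e^{-L}/(24K)$, there are $K^d$ BMS channels with finite output alphabets whose pairwise distances $\operatorname{dist}_\nu$ lie in $[10\zeta,\,2^{4\nu}K\zeta]$.
\end{lem}

\begin{lem}\label{lem:count}
Let $\nu\ge1$, $S\ge1$ and $2^{-2^\nu}\le\zeta\le1$. A set of channels with at most $k$ mass points whose pairwise distances $\operatorname{dist}_\nu$ lie in $[8\zeta,S\zeta]$ has at most $2^{\cO(\nu k)}S^{2k}$ elements.
\end{lem}

Both lemmas are proved in the Appendix.

\begin{proof}[Proof of Theorem \ref{thm:limit}]
(i) By the proof of Theorem \ref{thm:upper}, a random path almost surely reaches an inactive node. From there on it follows the unquantized tree of a BEC. So $I(\tilde W^s)$ converges almost surely to $0$ or $1$, and $\rho=I(W)-\lim_n\Delta_n$. Now apply Theorem \ref{thm:upper}.

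(ii) For any $W$, let $V=Q_k(W)$. The subtree of the quantized tree of $W$ at the child $\pm$ is the quantized tree of the channel $V^\pm$. Applying \eqref{adm} to $W$, $V^-$ and $V^+$ gives
\[
I(\tilde W^s)\le\min\{I(W^s),I(V^s)\}\quad\text{for all }s .
\]
Let $\bar I_j$ be the average of the right side over $|s|=j$. By \eqref{chain} and the concavity of the minimum, $\bar I_j$ is nonincreasing in $j$. Hence $\Delta_n\ge I(W)-\bar I_\nu$ for $n\ge\nu$. Since the trees of $W$ and $V$ polarize, we also have $\rho\le\lim_j\bar I_j\le\bar I_\nu$. Moreover $I(V)\le I(W)$, so for $j\le\nu$,
\begin{equation}\label{close}
\sum_{|s|=j}|I(W^s)-I(V^s)|=2^j\big(I(W)+I(V)-2\bar I_j\big)\le2^{\nu+1}\big(I(W)-\bar I_\nu\big).
\end{equation}

Suppose that $I(W)-\bar I_\nu\le2^{-\nu-1}\zeta$ for each of the $K^d$ channels of Lemma \ref{lem:pack}. By \eqref{close}, $Q_k$ moves each of them by at most $\zeta$. Their images satisfy the hypothesis of Lemma \ref{lem:count} with $S=2^{5\nu}K$, provided that $\zeta\ge2^{-2^\nu}$. Then $K^{d-2k}\le2^{\cO(\nu k)}$, so $\log K=\cO(\nu k^{1/20})$.

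Take $K=2^{\lceil C\nu k^{1/20}\rceil}$ with $C$ a large constant. The condition on $\zeta$ holds, and we reach a contradiction. So one of the channels has
\[
I(W)-\bar I_\nu>2^{-\nu-1}\zeta=\exp\big(-2\pi\sqrt k-\cO(k^{9/20}\log k)\big).
\]
Since $\nu\le\sqrt k$, the claim follows.
\end{proof}

These results are asymptotic in $k$. We have not optimized the points \eqref{nodes}, and we make no claim about the smallest $k$ for which Algorithm \ref{alg:main} outperforms greedy merging. The true size of the lower-order term in the exponent of \eqref{main} remains open.

\appendix

\subsection{A Norm on Differences of Channels}
Extend $\cn$ and $\vn$ bilinearly, and $I$ linearly, to finite signed measures. Write $|T|_1$ for the total variation norm. For a signed measure $\delta$ of total mass zero, define
\[
g_\delta(u)=I(\delta\cn B_u),\qquad g_\delta(T)=\int g_\delta\,dT,\qquad\|\delta\|=\sup_{0\le u\le\infty}|g_\delta(u)|.
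\]
Note that $|I(\delta)|=|g_\delta(\infty)|\le\|\delta\|$. By \eqref{chain}, $I(\delta\vn T)=I(\delta)-g_\delta(T)$ for every channel $T$. It follows that
\begin{equation}\label{action}
g_{\delta\cn T}(u)=g_\delta(B_u\cn T),\qquad g_{\delta\vn T}(u)=g_\delta(B_u\vn T)-g_\delta(T).
\end{equation}
By linearity these identities also hold for signed $T$. So $\|\delta*T\|\le2\|\delta\|\,|T|_1$, where $*$ is either convolution. Since $P*P-P'*P'=(P-P')*(P+P')$, induction gives
\begin{equation}\label{lip}
\|W^s-W'^s\|\le4^{|s|}\|W-W'\|,\qquad|W^s-W'^s|_1\le2^{|s|}|W-W'|_1 .
\end{equation}

Fix a channel $W_0$. The derivative of $W\mapsto W^s$ at $W_0$ in the direction $\delta$ is given by
\[
\delta^{(\emptyset)}=\delta,\qquad\delta^{(s-)}=2\,\delta^{(s)}\cn W_0^s,\qquad\delta^{(s+)}=2\,\delta^{(s)}\vn W_0^s .
\]
If $|W-W_0|_1\le\epsilon$, $|W'-W_0|_1\le\epsilon$ and $\delta=W-W'$, then
\begin{equation}\label{linear}
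\|W^s-W'^s-\delta^{(s)}\|\le8^{|s|}\epsilon\|\delta\|.
\end{equation}
Indeed, if $e_s$ denotes the left side, then \eqref{lip} gives $e_{s\pm}\le4e_s+4\cdot8^{|s|}\epsilon\|\delta\|$.

\subsection{Proof of Lemma \ref{lem:pack}}
We first construct perturbations whose functions $g_\delta$ are narrow bumps. For an integer $m\ge1$, let
\[
\varphi_m(u)=e^{-u^2}\,\frac{\sin\pi mu}{\pi mu}.
\]
This function equals $1$ at $0$ and vanishes at the other points of $\frac1m\mathbb Z$. For complex $u$, the $i$-th derivative of the second factor has modulus at most $(\pi m)^ie^{\pi m|\operatorname{Im}u|}$.

\begin{lem}\label{lem:bump}
For every positive $u_0\in\frac1m\mathbb Z$ there is a signed measure $\delta$ of mass zero with
\[
g_\delta(u)=\varphi_m(u-u_0)+\varphi_m(u+u_0),\qquad|\delta|_1=\cO(m^2e^{u_0+\pi^2m}).
\]
\end{lem}
\begin{proof}
Let $g$ be the prescribed function, and let $H(u)=4(\cosh^2(u/2)g'(u))'$. With $\theta=\tanh(u/2)$, we have $d^2g/d\theta^2=\cosh^2(u/2)H(u)$. By \eqref{second},
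\[
(\ln2)\frac{d^2}{d\theta^2}I(B_v\cn B_u)=\cosh^2(u/2)\,\frac{2\sinh^2(v/2)}{\cosh u+\cosh v}.
\]
The function $H$ is even and entire, and it decays rapidly in horizontal strips. For $u>0$, integrate $H(w)\sinh w/(\cosh w-\cosh u)$ around the strip $|\operatorname{Im}w|\le\pi$. The poles are $\pm u$, each with residue $H(u)$. This gives
\[
H(u)=-\frac1\pi\int_0^\infty\frac{\operatorname{Im}H(v+i\pi)\,\sinh v}{\cosh u+\cosh v}\,dv .
\]
Let $\delta$ have density $-\frac{\ln2}\pi\coth(v/2)\operatorname{Im}H(v+i\pi)$ on $v>0$, and add the multiple of $B_0$ that makes its mass zero. Then $g_\delta$ and $g$ have the same second derivative in $\theta$. Both vanish at $\theta=0$ together with their first derivatives, so they are equal.

Finally, $H(w)$ has the factor $\cosh(w/2)$, whose modulus at $w=v+i\pi$ is $\sinh(v/2)$. So the density is $\cO\big(e^v(|g'|+|g''|)(v+i\pi)\big)$. Integrating over $v$ gives the bound on $|\delta|_1$.
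\end{proof}

Set
\[
J=\lceil k^{1/10}\rceil,\qquad G=J^3,\qquad b=\big\lceil2\pi\sqrt k\,(1+J^{-1/2})/J\big\rceil=\Theta(J^4),\qquad L=Jb .
\]
We divide the $u$-axis into blocks of length $b$, and place bumps more densely in the lower blocks. For $0\le j\le J-2$, let $m_j=\lfloor(J-1-j)b/\pi^2\rfloor$. Consider all pairs $(j,v)$ with $v\in\frac1{m_j}\mathbb Z\cap[4G,b-4G]$. Their number is
\[
d=\frac{L^2}{2\pi^2}\big(1-\cO(1/J)\big)\ge2k+k^{19/20}.
\]
Let $\delta_{j,v}$ be given by Lemma \ref{lem:bump} with $m=m_j$ and $u_0=jb+v$. Since $u_0+\pi^2m_j\le L$, we have $|\delta_{j,v}|_1=\cO(ke^L)$. For $c\in\mathbb R^d$ put $\delta_c=\sum c_{j,v}\delta_{j,v}$, so that $\|\delta_c\|\le2d|c|_\infty$. Derivatives will be taken at the channel
\[
W_0=(1-q_0)B_0+q_0B_b,\qquad q_0=2^{-J}.
\]

\begin{lem}\label{lem:detect}
There is an integer $\nu$ with $k^{2/5}\le\nu=\cO(J^4\log k)$ such that, for every $c\in\mathbb R^d$, some word $s$ of length at most $\nu$ satisfies $|I(\delta_c^{(s)})|\ge2^{-\nu}|c|_\infty$.
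\end{lem}

This lemma is proved in the next subsection. We first deduce Lemma \ref{lem:pack} from it. Let $\Gamma$ be the sum of the total variation measures of the $\delta_{j,v}$, so that $|\Gamma|_1\le2^\nu e^L$. Put $\sigma=2^{-6\nu}e^{-L}/K$. For $c\in\{1,\dots,K\}^d$, define
\[
W_c=(1-\sigma K|\Gamma|_1)W_0+\sigma K\Gamma+\sigma\delta_c .
\]
This is a probability measure with $|W_c-W_0|_1\le3\cdot2^{-5\nu}$, and $W_c-W_{c'}=\sigma\delta_{c-c'}$. For $c\ne c'$, Lemma \ref{lem:detect} and \eqref{linear} give
\[
\operatorname{dist}_\nu(W_c,W_{c'})\ge\sigma|c-c'|_\infty\big(2^{-\nu}-6d\,2^{-2\nu}\big)\ge\sigma2^{-\nu-1}=12\zeta .
\]
By \eqref{lip}, the same distance is at most $4^\nu\cdot2d\sigma K=48d\,8^\nu K\zeta$. Now round the crossover probabilities of each $W_c$ to a finite grid. By \eqref{lip} and the uniform continuity of $h$, a fine enough grid moves each channel by at most $\zeta$. The rounded channels have the required distances. \qed

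\subsection{Proof of Lemma \ref{lem:detect}}
The word has two parts. A run of plus steps shifts the blocks of $g_{\delta_c}$ onto $[0,b]$. The second part evaluates the resulting function at a point where it is large.

Assume $|c|_\infty=1$, and write $\delta=\delta_c$. Call a quantity \emph{negligible} if its modulus is at most $k^{\cO(1)}e^{-G}$.

\emph{Step 1: Shifting the blocks.}
Let $f_j(u)=\sum_vc_{j,v}\varphi_{m_j}(u-v)$ for $j\le J-2$, and let $f_j=0$ for larger $j$. Since $|\varphi_m(u)|\le e^{-u^2}$, the function $g_\delta$ is negligible within distance $3G$ of $b\mathbb Z$. For the same reason, $g_\delta(u+jb)-f_j(u)$ is negligible for $u\in[0,b]$.

After $a\le J-1$ plus steps, the derivative is $2^a\delta'$, where $\delta'=\delta\vn W_0^{\vn(2^a-1)}$ and $\|\delta'\|\le4d$. By \eqref{action},
\[
g_{\delta'}(u)=\sum_j\beta_j\big[g_\delta(B_u\vn B_b^{\vn j})-g_\delta(B_b^{\vn j})\big],\qquad
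\beta_j=\binom{2^a-1}{j}q_0^j(1-q_0)^{2^a-1-j}.
\]
The measure $B_b^{\vn j}$ is supported on $b\mathbb Z$, so the second term in the bracket is negligible. If $u\le G$, the first term and $g_\delta(u+jb)$ are both negligible. If $u>G$, then $B_u\vn B_b^{\vn j}$ has mass at least $1-e^{-G}-je^{-b}$ at $u+jb$. Consequently,
\begin{equation}\label{fold}
g_{\delta'}-f\ \text{ is negligible on }[0,b],\qquad\text{where }f=\sum_j\beta_jf_j .
\end{equation}

We choose $a$ so that $f$ is not too small. Take $(j_0,v)$ with $|c_{j_0,v}|=1$, so that $|f_{j_0}(v)|=1$. The polynomial
\[
\mathcal P(X)=\sum_j\binom Xj\Big(\frac{q_0}{1-q_0}\Big)^jf_j(v)
\]
has degree less than $J$. Its $j_0$-th finite difference at $0$ has modulus at least $2^{-J^2}$. Lagrange interpolation at the $J$ distinct integers $2^a-1\in[0,2^J]$ bounds this difference by $2^{\cO(J^2)}\max_a|\mathcal P(2^a-1)|$. Also $f(v)=(1-q_0)^{2^a-1}\mathcal P(2^a-1)$, and the first factor is at least $\frac12$. So we can fix $a$ with
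\[
A:=\sup_{u\in\mathbb R}|f(u)|\ge2^{-\cO(J^2)}.
\]
Negligible quantities are therefore $o(A)$. As $f$ is negligible outside $(3G,b-3G)$, we have $|f(u^*)|=A$ for some $u^*\in[3G,b-3G]$.

On the strip $|\operatorname{Im}u|\le1$ we have $|f|\le de^{1+\pi m_0}\le e^LA$. The three-lines theorem gives $|f|\le eA$ for $|\operatorname{Im}u|\le1/L$. Cauchy's estimate then gives
\begin{equation}\label{bern}
|f'(u)|\le eLA\qquad(u\in\mathbb R).
\end{equation}

\emph{Step 2: The rest of the word.}
Along a word, write $W_0^s=(1-q)B_0+qV$, starting from $q=q_0$ and $V=B_b$. Let $t(u)=-\ln\tanh(u/2)$. This coordinate is additive under $\cn$, and $t(u)\sim2e^{-u}$ as $u\to\infty$. We also track a number $\mu$, initially $t(b)$, which approximates the $t$-coordinate of $V$. With $p=q/(2-q)$, the updates are
\begin{align*}
-&:\quad q\leftarrow q^2,&&V\leftarrow V\cn V,&&\mu\leftarrow2\mu;\\
+&:\quad q\leftarrow q(2-q),&&V\leftarrow(1-p)V+p\,V\vn V,&&\mu\leftarrow(1-p)\mu .
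\end{align*}
Our aim is to steer $\mu$ to $t^*=t(u^*)$.

The values of $p$ in the first $a$ steps sum to at most $\frac12$. After these steps $q\in[2^{-J},\frac12]$, and $V$ has mass at least $\frac12$ at $b$. Next apply $\log_2R$ minus steps, where $R$ is the least power of two exceeding $2G$. Now $2^{-JR}\le q\le2^{-R}$.

Let $\ell$ be the integer for which $\xi=\ln(2^\ell\mu/t^*)$ lies in $[0,\ln2)$. Then $3G\le\ell\le2b$. From now on, each plus step decreases $\xi$ by $-\ln(1-p)$. Put $\tau=L^{-6}$, and finish the word with $\ell$ rounds of the following form:
\begin{quote}
Set $y=\max\{\xi,\tau\}/8$. Apply plus steps as long as $q\le y$. Then apply one minus step.
\end{quote}
Call a round \emph{early} if it starts with $\xi>\tau$, and \emph{late} otherwise.

Suppose a round starts with $q\le y$, as the first one does. Each plus step multiplies $q$ by a factor in $[\frac32,2]$ and decreases $\xi$ by an amount in $[q/2,q]$. So the values of $q$ at these steps sum to at most $3y$, and $\xi$ decreases by an amount in $[y/4,3y]$. The round ends with $y^2<q\le4y^2\le y/2$. The next threshold is at least $5y/8$, so the next round also starts below its threshold. We conclude the following.
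\begin{itemize}
\item An early round multiplies $\xi$ by a factor in $[\frac58,\frac{31}{32}]$. Hence there are $\cO(\log k)$ early rounds, and at least $2G$ late rounds.
\item The values of $q$ at plus steps sum to $\cO(1)$ over the early rounds and to $\cO(L\tau)$ over the late rounds.
\item At the end, $\mu=t^*e^\xi=t^*(1+\cO(L\tau))$. Just before a minus step, $\mu\le2^{1-i}t^*$, where $i$ is the number of minus steps still to be made.
\item The first round has $\cO(J^4)$ steps, and every other round has $\cO(\log k)$. So the word has length $\cO(J^4\log k)$.
\end{itemize}

Let $T$ be the $\cn$-product of the channels $V$ that were present just before each of the minus steps made so far. After the first $\log_2R$ minus steps, $T$ is a product of $R-1$ factors, each with mass at least $\frac12$ at $b$. The operation $\cn$ never increases $u$. So from then on $T$ has mass at most $2^{1-R}\le e^{-G}$ outside $[0,b]$.

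The mean crossover probability is subadditive under $\cn$, and does not increase when $V$ is replaced by $V\vn V$. Only $\cO(\log k)$ minus steps precede the late rounds. Hence
\begin{equation}\label{early}
\E_Vx,\ \E_Tx\le k^{\cO(1)}e^{-b}\quad\text{and}\quad t(b)/4\le\mu\le k^{\cO(1)}t(b)\qquad\text{before the late rounds.}
\end{equation}

\emph{Step 3: The final $T$ concentrates at $u^*$.}
Fix $\alpha\in\{1/t^*,2/t^*\}$, and let $\psi(P)=-\ln\E_PD^\alpha$. This functional is additive under $\cn$. We claim that, throughout the word,
\begin{equation}\label{psi}
\psi(V)=\alpha\mu\,(1+\cO(L\tau)).
\end{equation}
The ratio $\psi(V)/(\alpha\mu)$ starts at $1$, and minus steps do not change it.

Consider a plus step before the late rounds. The description of $B_u\vn B_v$ gives
\[
1-\E_{V\vn V}D^\alpha\le2\,\E_Vx+4\alpha(\E_Vx)^2 .
\]
By \eqref{early} and $u^*\in[3G,b-3G]$, the right side is a negligible multiple of $\alpha\mu$, and $\alpha\mu$ is itself negligible. So the step changes the ratio negligibly, and there are only $k^{\cO(1)}$ such steps.

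At a plus step of a late round, Jensen's inequality gives $\E_VD^\alpha\le\E_{V\vn V}D^\alpha\le1$, because $\alpha\ge1$ and $V$ is degraded with respect to $V\vn V$. Inductively $\psi(V)=\cO(1)$, since $\alpha\mu\le4$. So the step multiplies the ratio by $1+\cO(q)$. This proves \eqref{psi}.

Now sum \eqref{psi} over the minus steps. The last $2G$ of them contribute $\alpha t^*(1+\cO(L\tau))$, and the others contribute $\cO(2^{-2G})$. So the final $T$ has $\psi(T)=\alpha t^*+\cO(L^{-5})$. Using both values of $\alpha$, we get
\[
\E_T\big(e^{-t(u)/t^*}-e^{-1}\big)^2=\cO(L^{-5}).
\]
By Chebyshev's inequality, $t(u)/t^*=1+\cO(L^{-2})$ outside a set of $T$-mass $\cO(1/L)$. There $u=u^*+\cO(L^{-2})$. With \eqref{fold}, \eqref{bern} and the bound on the mass of $T$ outside $[0,b]$, this gives
\begin{equation}\label{read}
g_{\delta'}(T)=f(u^*)+o(A).
\end{equation}

\emph{Step 4: The derivative.}
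After the first $a$ steps, write $\delta^{(s)}=\lambda\hat\delta$, starting from $\lambda=2^a$ and $\hat\delta=\delta'$. Since $\hat\delta\cn B_0=0$, the updates are
\begin{align*}
-&:\quad\lambda\leftarrow2q\lambda,&&\hat\delta\leftarrow\hat\delta\cn V;\\
+&:\quad\lambda\leftarrow2(1-q)\lambda,&&\hat\delta\leftarrow\hat\delta+\tfrac q{1-q}\,\hat\delta\vn V .
\end{align*}
Plus steps do not decrease $\lambda$. The first $\log_2R$ minus steps together multiply it by at least $2^{-JR}$, and each later minus step multiplies it by at least $\tau/4$. So at the end $\lambda\ge2^{-\cO(J^4\log k)}$.

We compare $\hat\delta$ with $\bar\delta=\delta'\cn T$. The two are equal when the rounds begin. A minus step does not increase $\|\hat\delta-\bar\delta\|$, and a plus step replaces it by at most
\begin{equation}\label{err}
(1+4q)\|\hat\delta-\bar\delta\|+2q\|\bar\delta\vn V\| .
\end{equation}
During the rounds, \eqref{action} and \eqref{fold} give $\|\bar\delta\|\le2A$, so $\|\bar\delta\vn V\|\le4A$.

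In the early rounds, $\|\bar\delta\vn V\|$ is in fact negligible. By \eqref{early} and Markov's inequality, $V$ and $T$ have negligible mass below $b-G$. So for $u\ge b-2G$, the measure $B_u\cn T$ has negligible mass outside $[b-3G,b]$, and on that interval $g_{\delta'}$ is negligible. Thus $g_{\bar\delta}$ is negligible on $[b-2G,\infty]$. For $v\ge b-G$, the measure $B_u\vn B_v$ has no mass below $b-2G$ if $u\le G$, and has mass at most $2e^{-G}$ there if $u>G$. By \eqref{action}, $g_{\bar\delta\vn V}(u)$ is therefore negligible for every $u$.

Iterating \eqref{err} with the bounds on $\sum q$ from Step 2, we find that the final $\|\hat\delta-\bar\delta\|$ is $\cO(L\tau A)$ plus a negligible term. Since $I(\bar\delta)=g_{\delta'}(T)$, equation \eqref{read} gives
\[
|I(\delta^{(s)})|=\lambda A\,(1+o(1))\ge2^{-\cO(J^4\log k)}.
\]
All estimates are uniform in $c$, so the lemma follows. \qed

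\subsection{Proof of Lemma \ref{lem:count}}
We use Warren's theorem \cite{War}: if $M\ge v$, then $M$ real polynomials of degree at most $\Delta$ in $v$ variables take at most $(4e\Delta M/v)^v$ sign patterns in $\{-1,1\}^M$. In particular, the number of patterns is at most $(4e\Delta M)^v$ for all $M,\Delta\ge1$. Its use for lower bounds in nonlinear approximation also goes back to \cite{War}.

Let $N=2^\nu$ and $x_0=(\zeta4^{-\nu})^2/4$. In each channel of the set, replace the crossover probabilities below $x_0$ by $0$. This changes the channel by at most $h(x_0)\le2\sqrt{x_0}$ in the norm $\|\cdot\|$. By \eqref{lip}, it moves the channel by at most $\zeta$ in $\operatorname{dist}_\nu$.

Cover $\{0\}\cup[x_0,\frac12]$ by $\cO(N^2)$ sets of the form $\{x:|x-\bar x|\le\bar x/(8N)\}$, with $\bar x\in[0,\frac12]$. This divides the channels, with masses $p_i$ at $x_i$ for $1\le i\le k$, into $2^{\cO(\nu k)}$ cells. Fix a cell with center $(\bar x_1,\dots,\bar x_k)$, and a word $s$ with $|s|\le\nu$.

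Condition on which mass point is used in each of the $2^{|s|}\le N$ channel uses. The capacity of the polarized channel is then $1-H(\Xi_1,\dots,\Xi_j)+H(\Xi_1,\dots,\Xi_{j-1})$. Here $H$ is Shannon entropy, $j$ is the index of $s$, and $\Xi$ is the inverse polar transform of the noise vector. Every probability in these entropies is a sum of products of at most $N$ factors $x_i$ or $1-x_i$.

On the complex polydisc $|x_i-\bar x_i|\le\bar x_i/(4N)$, each such probability differs from its value at the center by a relative amount of at most $e^{1/4}-1<\frac12$. So the conditional capacity is analytic and $\cO(N)$ there. On the cell, which has half the radius, its Taylor polynomial of total degree $m$ has error $\cO(N2^{-m})$. This is at most $\zeta$ for some $m=\cO(N)$. Averaging over the choice of mass points gives a polynomial $F_s$ of degree $\cO(N)$ in the $2k$ variables $p_i,x_i$. For every channel $V$ of the set assigned to this cell, its value is within $2\zeta$ of $I(V^s)$.

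For each $s$, these values of $F_s$ lie in an interval of length $(S+4)\zeta$. Place at most $S+6$ thresholds across that interval, at spacing $\zeta$, avoiding the values attained. Any two of the channels differ by at least $4\zeta$ in some $F_s$. So they give different sign patterns to the $\cO(NS)$ polynomials obtained by subtracting a threshold from an $F_s$. By Warren's theorem, the cell contains at most $(\cO(N^2S))^{2k}$ of the channels. Summing over the cells proves the lemma. \qed

\end{document}
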